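\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\del}{\partial}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stein trisections of compact Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, trisections, Stein surfaces}

\begin{abstract}
A Stein trisection cuts a complex surface into three analytic polyhedra, each diffeomorphic to a 1-handlebody. Lambert-Cole constructed such decompositions of the 4-ball and used them to reimbed homotopy 4-balls in $\CC^2$. We prove that every compact Stein surface is isotopic, inside itself and with its complex structure unchanged, to a domain with a Stein trisection. Moreover, every smooth relative trisection that induces the open book of a holomorphic Lefschetz fibration becomes Stein after interior stabilizations. The reimbedding construction therefore extends to homotopy 4-balls in all Stein surfaces. These include the punctured Gluck twists of all 2-knots.
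\end{abstract}

\maketitle

\section{Introduction}

A {\it compact Stein surface} is a connected, regular sublevel set of a smooth, exhausting, strictly plurisubharmonic function on a Stein manifold of complex dimension 2. As smooth 4-manifolds, these are described by Lefschetz fibrations over the disk \cite{LoiP,AO}. The fibration can even be taken to be holomorphic.

\begin{theorem}[Giroux--Pardon {\cite[Theorem 1.5 and its proof]{GP}}]
\label{thrm:GP}
Let $X$ be a compact Stein surface. There is a holomorphic function $f$ on $X$ such that the domain $X \cap \{|f| \leq 1\}$ is isotopic to $X$ and $f$ restricts to a Lefschetz fibration from this domain to the closed unit disk.
\end{theorem}

Here and below, a domain $X' \subset X$ is {\it isotopic to $X$} if, after rounding corners, the identity of $X$ is isotopic through embeddings $X \rightarrow X$ to a diffeomorphism onto $X'$.

Trisections \cite{GK} give a second description of 4-manifolds. In his work on the Schoenflies problem, Lambert-Cole \cite{LC} showed that the standard relative trisections of $B^4$ can be made holomorphic, in the sense that all three sectors are analytic polyhedra. The existence of such {\it Stein trisections} is the input for his reimbedding of homotopy 4-balls. He reported work in progress with Islambouli, Meier and Starkston on their existence for all compact Stein surfaces. To our knowledge no proof has appeared. We give one.

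\begin{theorem}
\label{thrm:existence}
Every compact Stein surface $X$ contains an analytic polyhedron that is isotopic to $X$ and admits a Stein trisection.
\end{theorem}

Some modification of the boundary is unavoidable, since a strictly pseudoconvex domain is never an analytic polyhedron. The complex structure is not deformed.

\subsection{Stein trisections}

An {\it analytic polyhedron} is a compact set of the form $\{p \in U : |f_1(p)|,\dots,|f_r(p)| \leq 1\}$, where the $f_i$ are holomorphic on an open subset $U$ of a Stein surface.

\begin{definition}[\cite{LC}]
A {\it Stein trisection} of a compact domain is a relative trisection whose three sectors are analytic polyhedra.
\end{definition}

Lambert-Cole and Meier introduced Stein trisections and observed that $\mathbb{CP}^2$ has one \cite{LM}. Zupan found them on two infinite families of hypersurfaces in $\mathbb{CP}^3$ \cite{Zupan}. On the symplectic side, closed symplectic 4-manifolds have Weinstein trisections \cite{LMS}, and Weinstein 4-manifolds have bisections with divides \cite{IS}. The holomorphic problem is more rigid. The sectors must meet along Levi-flat hypersurfaces, and a branch locus cannot be moved into bridge position by an arbitrary smooth or symplectic isotopy.

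For applications it is not enough to have one Stein trisection. One needs to begin with a smooth trisection adapted to the problem at hand and make that trisection Stein. Our main theorem does this. Put
\[ \ell_1 = -x_1, \qquad \ell_2 = x_1, \qquad \ell_3 = x_2, \qquad S_\lambda = \{x \in \RR^2 : \ell_\lambda(x) = \max_\mu \ell_\mu(x)\}.\]
The three tubes $S_\lambda + i\RR^2$ cover $\CC^2$.

\begin{theorem}
\label{thrm:main}
Let $X$ be a compact, connected domain in a Stein surface, with a holomorphic Lefschetz fibration $f: X \rightarrow \overline{\DD}$. Let $\cT$ be any relative trisection of $X$ that induces the open book of $f$. Then there are an analytic polyhedron $X' \subset X$ isotopic to $X$, a convex polytope $Q \subset \CC^2$, and a finite holomorphic map $\pi: X' \rightarrow Q$ such that the sets
\[ X'_\lambda = \pi^{-1}(S_\lambda + i \RR^2), \qquad \lambda = 1,2,3,\]
form a Stein trisection of $X'$ that is diffeomorphic to a trisection obtained from $\cT$ by interior stabilizations.
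\end{theorem}

\subsection{Reconstruction}

A trisection is {\it reducible with respect to} a separating 3-sphere if it is a connected sum of trisections along that sphere. Theorem \ref{thrm:main} removes the restriction to $\CC^2$ from the reimbedding theorem of \cite{LC}.

\begin{theorem}
\label{thrm:reimbed}
Let $B$ be a homotopy 4-ball smoothly embedded in the interior of a compact Stein surface $X$.
\begin{enumerate}
\item There are domains $B' \subset X' \subset X$, with $(X',B')$ diffeomorphic to $(X,B)$, and a Stein trisection of $X'$ that is reducible with respect to $\del B'$.
\item There are pseudoconvex domains $Z_\lambda \subset X'_\lambda$ such that $Z_1 \cup Z_2 \cup Z_3$ is diffeomorphic to $B$.
\end{enumerate}
\end{theorem}

Part (2) follows from part (1) and the filling argument of \cite[Theorem 5.1]{LC}. This is the only place where a result of that paper is used.

Lambert-Cole conjectured that every homotopy 4-ball in a compact Stein surface is standard \cite[Conjecture 1.10]{LC}. The following consequence of a theorem of Akbulut and Yasui shows that this conjecture, and Theorem \ref{thrm:reimbed}, reach balls that are not known to embed in $\CC^2$.

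\begin{proposition}
\label{prop:Gluck}
The punctured Gluck twist of every 2-knot in $S^4$ embeds in the disk bundle over $S^2$ with Euler number $-3$, which is a compact Stein surface. In particular, Lambert-Cole's conjecture implies that all Gluck twists of $S^4$ are standard.
\end{proposition}

We do not settle the conjecture or the Schoenflies problem: the union $Z_1 \cup Z_2 \cup Z_3$ need not be pseudoconvex. Exotic 4-balls that do not embed in $S^4$ have recently been announced by OpenAI (see \cite{Verjovsky} for the statement). We do not know whether they embed in a Stein surface, and nothing below depends on them. Our method also leaves the following open.

\begin{question}
Does Theorem \ref{thrm:main} hold for relative trisections that induce an arbitrary open book on $\del X$?
\end{question}

\section{Trisections}
\label{sec:trisections}

This section is purely topological. Corners are rounded whenever we speak of diffeomorphisms or isotopies. We use two constructions.
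\begin{enumerate}
\item A Lefschetz fibration can be trisected by cutting it along a hypersurface through all of its critical points and thickening part of that hypersurface to form a third sector. This is a relative form of Gay's construction for pencils \cite{Gay}; see also \cite{CGP,CO}.
\item Pleating a branch disk stabilizes the trisection of the cover. This idea is due to Lambert-Cole \cite{LC}.
\end{enumerate}

\subsection{Relative trisections}

Let $F$ be a compact, connected, oriented surface with nonempty boundary. Let $\Lambda$ be a circular wedge with vertex $0$, bounded by two radii $r_\pm$ and an arc. Divide $\del(F \times \Lambda)$ into the parts $\del_\pm = F \times r_\pm$ and the remainder $\del_0$.

A {\it standard sector} is the boundary connected sum of $F \times \Lambda$ with a 4-dimensional 1-handlebody whose boundary carries a Heegaard splitting. The sum joins an interior point of $F \times \{0\}$ to a point of the Heegaard surface, and the two handlebodies of the splitting are added to $\del_+$ and $\del_-$. By the theorems of Waldhausen \cite{Waldhausen} and Laudenbach--Po\'enaru \cite{LauP}, these are the model sectors of \cite{GK,CGP}.

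\begin{definition}
A {\it relative trisection} of $X$ is a decomposition $X = X_1 \cup X_2 \cup X_3$ into standard sectors with $\del_0 X_\lambda = X_\lambda \cap \del X$ and $\del_\pm X_\lambda = X_\lambda \cap X_{\lambda \pm 1}$, indices taken mod 3.
\end{definition}

We write $H_{\lambda\mu} = X_\lambda \cap X_\mu$ and $\Sigma = X_1 \cap X_2 \cap X_3$. The surfaces $H_{\lambda\mu} \cap \del X$ are three pages of an open book on $\del X$ with binding $\del \Sigma$.

A {\it sector-$\lambda$ interior stabilization} is the connected sum with the genus one trisection of $S^4$ in which the sector $\lambda$ is $S^1 \times B^3$ and the other two are balls. Equivalently, one adds to $X_\lambda$ a neighborhood of an arc in $H_{\lambda-1,\lambda+1}$ that is parallel into $\Sigma$. Stabilizations commute up to isotopy.

\begin{theorem}[\cite{GK}]
\label{thrm:GK}
Let $X$ be a compact, connected, oriented 4-manifold with connected, nonempty boundary. Every open book on $\del X$ is induced by a relative trisection. Two relative trisections that induce the same open book become isotopic after interior stabilizations.
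\end{theorem}

\subsection{Maps to the plane}

A smooth map $\Phi: X \rightarrow \RR^2$ decomposes $X$ into the sets $\Phi^{-1}(S_\lambda)$. The regions $S_\lambda$ are separated by three rays. Call $\Phi$ {\it transverse} if its restrictions to the interior, the faces and the corners of $X$ are all transverse to the origin and to the three open rays.

\begin{lemma}
\label{lemma:isotopy}
The decompositions defined by a smooth family $\Phi_s$ of transverse maps on a compact manifold $X$ are ambient isotopic.
\end{lemma}

\begin{proof}
By transversality, $\del/\del s$ lifts locally to a vector field on $X \times [0,1]$ that is tangent to the faces, preserves $\Phi$ near $\Phi^{-1}(0)$, and is tangent to the preimages of the rays. Patch these lifts with a partition of unity and integrate.
\end{proof}

Let $Q \subset \CC^2$ be a compact convex body whose interior meets $i\RR^2$. Radial projection from such an interior point shows that the tubes $S_\lambda + i\RR^2$ cut $Q$ into the genus zero trisection of $B^4$. Its pages are disks. Any relative trisection with disk pages can be capped off with this one to give a trisection of a closed manifold.

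\begin{lemma}
\label{lemma:sum}
Let $\cT$ and $\cT'$ be relative trisections of $X$ and $X'$, where $\cT'$ has disk pages. Glue $X'$ to $X$ along 3-balls that are standard neighborhoods of binding points, matching the sectors. The result is the connected sum of $\cT$ with the capped-off trisection $\widehat{\cT}'$.
\end{lemma}

\begin{proof}
The trisection $\cT'$ is the interior connected sum of $\widehat{\cT}'$ with the genus zero trisection of $B^4$. Gluing the latter to $X$ does not change $\cT$.
\end{proof}

\subsection{Trisections of Lefschetz fibrations}
\label{sub:Lefschetz}

Let $D = [-1,1] \times [0,1]$, with coordinates $(x_1,t)$. Let $f: X \rightarrow D$ be a Lefschetz fibration with connected fiber $F$, where $\del F \neq \emptyset$. We assume that
\begin{enumerate}
\item there are $k$ critical points, with critical values $(0,t_j)$ for $0 < t_1 < \dots < t_k < 1$, and
\item each vanishing cycle meets some properly embedded arc in $F$ transversely in one point.
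\end{enumerate}
The pages of the {\it open book of $f$} are the intersections of $\del X$ with the preimages of the rays from an interior point of $D$.

Put $Y = \{x_1 = 0\} \subset X$. This is a 3-manifold with $k$ singular points. Let $K \subset Y$ be a compact region that contains the singular points in its interior and whose frontier is a neatly embedded surface. Choose a smooth function $u$ on $X$ such that $K = Y \cap \{u \geq 0\}$, zero is a regular value of $u|_Y$ and $u|_{\del Y}$, and $u$ factors through $f$ near the critical points.

For small $\sigma > 0$, the map $(x_1,\sigma u)$ is transverse. Away from the critical points this holds because $dx_1 \neq 0$. Near them, the preimages of the rays are preimages under $f$ of curves that avoid the critical values. Let $\cT(K)$ denote the resulting decomposition. The admissible functions $u$ form a convex set. So by Lemma \ref{lemma:isotopy}, the isotopy class of $\cT(K)$ depends only on the isotopy class of $K$.

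Choose disjoint closed intervals $I_1 < \dots < I_k < I_{k+1} = [t_*,1]$ in $(0,1]$, with $t_j$ in the interior of $I_j$. We call the $k$ intervals between them the {\it gaps}. Let $X^\circ$ be obtained from $X$ by removing an open collar of the boundary from every fiber, and denote its fiber by $F^\circ$.

\begin{definition}
A {\it scaffold with $n$ tubes}, where $n \geq 1$, is the union of
\begin{enumerate}
\item the part of $Y$ over $I_{k+1}$,
\item the $k$ {\it slabs} formed by the parts of $Y \cap X^\circ$ over $I_1,\dots,I_k$, and
\item tubular neighborhoods in $Y$ of $n$ disjoint sections of $X^\circ$ over each gap.
\end{enumerate}
\end{definition}

A scaffold with one tube is unique up to isotopy. We write $\cT_f$ for the decomposition it defines.

\begin{proposition}
\label{prop:scaffold}
The decomposition $\cT_f$ is a relative trisection that induces the open book of $f$. If $K$ is a scaffold with $n$ tubes, then $\cT(K)$ is obtained from $\cT_f$ by $k(n-1)$ sector-3 interior stabilizations.
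\end{proposition}

\begin{proof}
Let $K$ have one tube, and take $u = t - t_*$ near $\del Y$. Along $\del X$ the sectors are the preimages of three regions of $D$ that meet at $(0,t_*)$. So they cut $\del X$ along three pages of the open book of $f$. We check that each sector is standard.

{\it The sectors $X_1$ and $X_2$.} Away from the critical points, lift $\del/\del x_1$ to a vector field $\xi$ that is tangent to the horizontal boundaries of $X$ and $X^\circ$. The function $du(\xi)$ is bounded. Hence for small $\sigma$, the function $x_1 + \sigma\max(u,0)$ increases strictly along $\xi$. The set where it is nonpositive is $X_1$, which contains no critical point. The flow therefore identifies $X_1$ with $Y^- \times [0,1]$, where $Y^- = \{x_1 = -1\} \cong F \times [0,1]$. It carries $H_{12} \cup H_{13}$ to $Y^-$ and carries $H_{13}$ to a scaffold $K^-$ with one tube in this product.

Trivialize $Y^-$ so that the tubes are vertical. The lowest slab of $K^-$ is a regular neighborhood of a bouquet of circles in $F^\circ$, based at the foot of its tube. For each circle $g$ of the bouquet, take the vertical annulus over $g$ in the first gap and cut it along the tube. The resulting disks are disjoint compressing disks for the complement of $K^-$. The disk for $g$ meets the meridian disk of $g$ once and misses the other meridian disks. These pairs destabilize the splitting of $Y^-$, after which the rest of the slab and its tube retracts into the next slab. Repeating this $k$ times leaves the splitting along $F \times \{t_*\}$. So $X_1$ is the boundary connected sum of $F \times \Lambda$ with a 4-ball whose boundary has a Heegaard splitting. The same argument applies to $X_2$.

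{\it The sector $X_3$.} This is a neighborhood of $K$, and $Y$ divides its frontier into $H_{13}$ and $H_{23}$. The part around the top of $K$ is $F \times \Lambda$. The part $N_j$ around the $j$th slab is the restriction of $X^\circ$ to a small disk about $(0,t_j)$. It is obtained from $F^\circ \times D^2$ by attaching a 2-handle along a vanishing cycle. By assumption (2) this handle cancels a 1-handle, so $N_j$ is a 1-handlebody. The hypersurface $Y$ divides $\del N_j$ into two copies of $F^\circ \times [0,1]$, which is a Heegaard splitting. Each tube contributes a 1-handle, attached along the splitting surfaces and halved by $Y$. Thus
\[X_3 = (F \times \Lambda) \natural N_k \natural \cdots \natural N_1\]
with the splittings summed. This is a standard sector.

{\it Additional tubes.} Trivialize $X^\circ$ over a gap so that all the sections are vertical. Join the foot of a new section to the foot of the first one by an arc in $F^\circ$ that misses the other feet. The vertical rectangle over this arc shows that the new section is parallel into $\Sigma$ inside $H_{12}$. Adding a tube around it to $K$ adds a neighborhood of it to $X_3$, which is a sector-3 stabilization.
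\end{proof}

\subsection{Branched covers of pleated disks}

Fix a real cubic polynomial $c_*$ with three simple zeros in $(0,1)$ and with $|c_*| \leq \frac12$ on $[0,1]$. Put
\[ \kappa_1 = -2, \qquad \kappa_2 = 2, \qquad \kappa_3 = 0.\]
Consider a box $R = D \times [-3,3] \times J$ with coordinates $(x_1,t,x_2,y_2)$, where $J$ is a compact interval. Decompose it using the map $(x_1,x_2)$.

\begin{lemma}
\label{lemma:pleat}
Let $\Gamma \subset R$ be the graph of a smooth map $b = x_2 + iy_2$ from $D$ to the interior of $[-3,3] \times J$. Suppose that $\re b$ is sufficiently $C^1$-close to $\kappa_\lambda x_1 + c_*(t)$. Then the double cover of $R$ branched along $\Gamma$ is a 4-ball, and the lifted decomposition is a relative trisection with disk pages. It caps off to the genus one trisection of $S^4$ that defines a sector-$\lambda$ stabilization. The required closeness does not depend on $\im b$ or $J$.
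\end{lemma}

\begin{proof}
We first find the decomposition induced on $\Gamma \cong D$. The map $(x_1,\kappa_\lambda x_1 + c_*(t))$ on $D$ is transverse, so by Lemma \ref{lemma:isotopy} we may compute with it.

On a segment $t = \text{const}$, the functions $\ell_1,\ell_2,\ell_3$ are affine in $x_1$ with slopes $-1,1,\kappa_\lambda$. The middle slope belongs to $\ell_\lambda$, and the other two functions are largest at the two ends of the segment. The function $\ell_\lambda$ is largest on a nondegenerate interval exactly when $c_*(t) > 0$ if $\lambda = 3$, and exactly when $c_*(t) < 0$ if $\lambda = 1,2$. Each sign occurs on two subintervals of $[0,1]$, one of which contains an endpoint. Therefore $\Gamma$ meets
\begin{itemize}
\item the central disk in three points,
\item each $H_{\mu\nu}$ in two arcs, and each of the three pages in one point,
\item the sector $\lambda$ in two disks, and each other sector in one disk.
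\end{itemize}
Every stratum of $R$ is a product with $J$, and $\Gamma$ remains embedded when we project away $y_2$. Pushing in the $y_2$-direction shows that these arcs and disks are simultaneously boundary parallel in their strata.

In the double cover, the central surface is thus a punctured torus and the double intersections are solid tori. The sector $\lambda$ is $S^1 \times B^3$ and the other sectors are balls. The whole cover is a ball, because $\Gamma$ is a graph. The three pages are disks, so they cut the boundary $S^3$ into three 3-balls. Capping off gives a genus one trisection in which one sector is $S^1 \times B^3$ and two are balls. There is only one such trisection \cite{GK,MSZ}.
\end{proof}

\section{Stein trisections}
\label{sec:Stein}

In this section we prove Theorem \ref{thrm:main}. Let $X$ be a compact, connected domain in a Stein surface $V$, and let $f: X \rightarrow \overline{\DD}$ be a holomorphic Lefschetz fibration. This means that $f$ is holomorphic near $X$, that its critical points are nondegenerate and interior with distinct values, and that $\del X$ consists of $f^{-1}(\del \DD)$ and a horizontal part on which $f$ is a submersion.

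The fiber $F$ is connected because $X$ is. Since $V$ contains no compact curves, every component of the complement of a vanishing cycle in $F$ meets $\del F$. So assumption (2) of Section \ref{sub:Lefschetz} holds.

The plan is to complete $f$ to a branched covering whose branch locus lies in an arbitrarily thin tube around one complex disk. We then pleat that disk once around each critical value of $f$. Finally, we add further pleated disks, in three different directions, to stabilize all three sectors. The strategy of working near an arc that contains all the critical values is in the spirit of Rudolph \cite{Rudolph}.

\subsection{Coordinates along an arc}

Choose a real-analytic embedded arc $\gamma: [0,1] \rightarrow \DD$ that passes through the critical values at times $0 < t_1 < \dots < t_k < 1$. It extends to a biholomorphism on a neighborhood of $[0,1]$ in $\CC$. Put $\tau = \gamma^{-1} \circ f$. This is a Lefschetz fibration with real critical values $t_j$. We also write $\tau$ for the coordinate on its base.

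Over an interval slightly larger than $[0,1]$, choose a smooth family of parametrized loops in the interiors of the fibers, one loop parallel to each boundary component and oriented in the same way. Sections of a real-analytic submersion can be approximated by real-analytic sections, so we may take the family to be real-analytic. It then parametrizes totally real annuli, and its complexification gives holomorphic coordinates $(\tau,w)$ on disjoint sets
\[ E_0 \times \{e^{-4\delta} \leq |w| \leq e^{4\delta}\},\]
one for each component of $\del F$. Here $\delta > 0$ is small and $E_0$ is a closed rectangle containing $[0,1]$ in its interior. The modulus $|w|$ increases toward the boundary of the fiber.

Let $X(\rho)$ be the part of $\tau^{-1}(E_0)$ on the inner side of the circles $|w| = \rho$. Fix a smaller rectangle $E \subset \operatorname{int} E_0$ that still contains $[0,1]$ in its interior. Put
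\[ X^{\mathrm{in}} = X(e^{-\delta/2}) \cap \tau^{-1}(E), \qquad X^{\mathrm{out}} = X(e^{\delta}) \cap \tau^{-1}(E).\]

\subsection{Holomorphic branched coverings}

The next lemma is a fiberwise version of the classical construction of Faber polynomials.

\begin{lemma}
\label{lemma:Faber}
There is a sequence of functions $z = z_M$, holomorphic near $X^{\mathrm{out}}$, such that $z$ and $dz$ tend to zero uniformly on $X^{\mathrm{in}}$ as $M \rightarrow \infty$. Given $0 < r < r'$, the following hold for all large $M$.
\begin{enumerate}
\item On $X^{\mathrm{out}} \setminus X^{\mathrm{in}}$, the pair $(\tau,z)$ is a local biholomorphism and $|z|$ increases strictly along the rays in the $w$-coordinate.
\item We have $|z| < r$ on $X^{\mathrm{in}}$, and $|z| > r'$ where $|w| = e^\delta$.
\item The map $(\tau,z)$ is an unbranched covering over $E \times \{r \leq |z| \leq r'\}$, of degree $n = M \cdot |\pi_0(\del F)|$.
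\end{enumerate}
\end{lemma}

\begin{proof}
The interior $W$ of $X(e^{3\delta})$ is locally pseudoconvex in $V$, so it is Stein \cite{DG}. Choose a smooth function $\chi$ on $W$ that vanishes on $X(e^{-2\delta})$ and equals $1$ outside $X(e^{-\delta})$. The closed form $\overline{\del}(\chi w^M) = w^M \overline{\del}\chi$ is supported where $|w| \leq e^{-\delta}$. Its $C^q$-norm on any compact subset of $W$ is $O(M^q e^{-\delta M})$.

By Cartan's Theorem B, the operator $\overline{\del}$ maps $C^\infty(W)$ onto the Fr\'echet space of closed $(0,1)$-forms. The open mapping theorem then gives a fixed $q$ and solutions of $\overline{\del} v_M = w^M \overline{\del}\chi$ with
\[ \|v_M\|_{C^1(X^{\mathrm{out}})} = O(M^q e^{-\delta M}).\]
Put $z = \chi w^M - v_M$. This function is holomorphic on $W$ and tends to zero in $C^1(X^{\mathrm{in}})$.

On $e^{-\delta/2} \leq |w| \leq e^\delta$ we have $z = w^M(1 - w^{-M}v_M)$, and $w^{-M}v_M$ tends to zero in $C^1$. Hence
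\[ \frac{w}{z}\frac{\del z}{\del w} = M + o(1).\]
This proves (1) and (2). The map in (3) is then a proper local biholomorphism, and it has degree $M$ on each annulus.
\end{proof}

We record a consequence. Let $D \subset E$ be a closed rectangle containing the $t_j$ in its interior. Let $\Omega \subset D \times \{|z| < r'\}$ be a bundle of closed disks over $D$, each containing $\{|z| \leq r\}$ in its interior. By the lemma, the preimage of $\Omega$ in $X^{\mathrm{out}}$ is obtained from $X^{\mathrm{in}} \cap \tau^{-1}(D)$ by adding a collar to each fiber. It therefore differs from $X$ only by shrinking the base and removing fiberwise collars. So it is isotopic to $X$, by an isotopy that identifies the two Lefschetz fibrations and their open books.

\subsection{Pleating}
\label{sub:pleating}

Fix integers $m_1,m_2,m_3 \geq 0$ and put $m = m_1 + m_2 + m_3$. We make the following choices, in order.

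{\it The first disk.} Choose intervals $I_j$ as in Section \ref{sub:Lefschetz}. Let $c$ be a real polynomial with $|c| \leq \frac12$ on $[0,1]$, whose zeros in $[0,1]$ are simple and interior, and with
\[ \{t \in [0,1] : c(t) \geq 0\} = I_1 \cup \dots \cup I_{k+1}.\]
Choose $0 < \eta < \frac{1}{20}$ so that $c(t_j) > 4\eta$ for all $j$, and so that $\{t \in [0,1] : |c(t)| \leq 2\eta\}$ contains neither a zero of $c'$ nor an endpoint of $[0,1]$.

{\it The base.} For small $\epsilon > 0$, put
\[ D = \{\tau : 0 \leq \re \tau \leq 1, \ |\im \tau| \leq \epsilon\}, \qquad \zeta = x_1 + iy_1 = i\tau/\epsilon.\]
We use the coordinates $x_1 \in [-1,1]$ and $t = \re\tau$ on $D$, so that $\tau = t - i\epsilon x_1$. As $\epsilon \rightarrow 0$, the functions $c(\tau)$ and $c_*(\tau)$ converge to $c(t)$ and $c_*(t)$ in $C^1([-1,1] \times [0,1])$. Fix $\epsilon$ so small that $D \subset \operatorname{int} E$, that $c(\tau)$ is within $\frac{1}{100}$ of $c(t)$ in $C^1$, and that $\re c_*(\tau)$ is close enough to $c_*(t)$ for Lemma \ref{lemma:pleat}. Put $b_0(\tau) = c(\tau)$.

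{\it The other disks.} For $j = 1,\dots,m$, put
\[ b_j(\tau) = \kappa_{\lambda(j)}\zeta + c_*(\tau) + ih_j,\]
where $\lambda(j) = \lambda$ for exactly $m_\lambda$ values of $j$. Choose the real constants $h_j$ so that the intervals $\im b_j(D)$ are pairwise disjoint and lie in $(23,\infty)$. Write $Z = x_2 + iy_2$ for the coordinate in the target of the $b_j$. For $L$ large, the convex polygon
\[ C = \left\{ -1 \leq y_2 \leq L, \quad |x_2| \leq \min\left(3,\frac{y_2 + 7}{10}\right)\right\}\]
contains $b_0(D),\dots,b_m(D)$ in its interior. Put $Q = D \times C$, regarded as a convex polytope in the coordinates $(\zeta,Z)$. Let $\Gamma_j \subset Q$ be the graph of $b_j$.

The polygon $C$ is a rectangle above $y_2 = 23$. Its bottom part $C_0 = C \cap \{y_2 \leq 1\}$ satisfies $|x_2| \leq \frac45$ and contains the closed disks of radius $2\eta$ about the points $b_0(\tau)$ in its interior.

{\it The polynomials.} Consider the polynomials $v^{m+1} + a_1v^{m-1} + \dots + a_m$ with $m$ distinct critical values. Sending a polynomial to its set of critical values is an unbranched holomorphic covering of the configuration space of $m$ points in $\CC$ \cite{Looijenga}. The functions $b_0,\dots,b_m$ take distinct values on a simply connected neighborhood of $D$. So there is a holomorphic family of such polynomials with critical values $b_1(\tau),\dots,b_m(\tau)$. For $m = 0$ we take the polynomial $v$. Since $b_0(\tau)$ is a regular value, it has a preimage depending holomorphically on $\tau$. Translating this preimage to the origin gives polynomials $P_\tau$ of degree $m+1$ such that
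\[ P_\tau(0) = b_0(\tau), \qquad \text{the critical values of $P_\tau$ are } b_1(\tau),\dots,b_m(\tau).\]
Put
\[ \Omega = \{(\tau,z) \in D \times \CC : P_\tau(z) \in C\}.\]
All critical values lie inside $C$, so $\Omega$ is a bundle of closed disks over $D$. Let $\Omega^0$ be the component of the preimage of $D \times C_0$ that contains $D \times \{0\}$. It maps biholomorphically onto $D \times C_0$.

{\it The domain.} Choose $r'$ with $\Omega \subset \{|z| < r'\}$. Choose $r$ so that $D \times \{|z| \leq r\}$ lies in $\Omega^0$ and satisfies $|P_\tau(z) - b_0(\tau)| < \eta/2$. Finally, let $z = z_M$ be given by Lemma \ref{lemma:Faber}, with $M$ large. Define $X' \subset X^{\mathrm{out}}$ to be the preimage of $\Omega$ under $(\tau,z)$, and put
\[ Z = P_\tau(z), \qquad \pi = (\zeta,Z) : X' \rightarrow Q.\]

\begin{proposition}
\label{prop:polyhedra}
The domain $X'$ is isotopic to $X$, and $\pi$ is a finite holomorphic map onto $Q$. The sets $X'$ and $X'_\lambda = \pi^{-1}(S_\lambda + i\RR^2)$ are analytic polyhedra.
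\end{proposition}

\begin{proof}
The isotopy was explained after Lemma \ref{lemma:Faber}. The map $\pi$ is holomorphic on the part $U$ of $\operatorname{int} X^{\mathrm{out}}$ lying over a neighborhood of $D$. By Lemma \ref{lemma:Faber}(2), the set $X' = \pi^{-1}(Q)$ is compact in $U$. The fibers of $\pi$ over $Q$ are compact analytic subsets of a Stein manifold, hence finite. The map is surjective because $z$ maps each fiber of $X'$ properly onto the corresponding disk of $\Omega$.

The polytopes $Q$ and $Q \cap (S_\lambda + i\RR^2)$ are defined by finitely many inequalities $\re g \leq 0$ with $g$ complex affine. Their preimages are defined in $U$ by the inequalities $|e^{g \circ \pi}| \leq 1$.
\end{proof}

\subsection{The piece containing the critical points}

Let $N \subset X'$ be the preimage of $\Omega^0$. Then $\tau: N \rightarrow D$ is a Lefschetz fibration as in Section \ref{sub:Lefschetz}, equivalent to $f$. Put $Y = N \cap \{x_1 = 0\}$.

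\begin{proposition}
\label{prop:core}
For large $M$, the decomposition of $N$ into the sets $N \cap X'_\lambda$ is isotopic to $\cT(K)$, where $K$ is a scaffold with $n$ tubes.
\end{proposition}

\begin{proof}
Put $y = Z - b_0(\tau)$ on $N$. The map $(\tau,Z): N \rightarrow D \times C_0$ is an $n$-sheeted covering over the region $|y| \geq \eta/2$. The set $N^\circ = \{|y| \leq \eta\}$ is obtained from $N$ by removing fiberwise collars.

{\it Step 1: flattening near the branch locus.} Let $\beta$ be a smooth function that vanishes on $[0,\eta]$, increases strictly on $[\eta,2\eta]$, and equals $1$ on $[2\eta,\infty)$. For $0 \leq s \leq 1$ put
\[ u_s = \re b_0(\tau) + \bigl(1 - s + s\beta(|y|)\bigr)\re y, \qquad \Phi_s = (x_1,u_s).\]
The map $\Phi_0$ defines the given decomposition. We claim that every $\Phi_s$ is transverse.

Since $|u_s| < 1$, the faces $x_1 = \pm 1$ map to the interiors of $S_1$ and $S_2$. Where $|y| \geq 2\eta$, the map $\Phi_s$ is the lift of the linear map $(x_1,x_2)$ on $D \times C_0$, which is transverse. It remains to consider the region $|y| \leq 2\eta$.

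Choose a neighborhood $O \subset X^{\mathrm{in}}$ of the critical points, independent of $M$, on which $\re b_0 > |x_1| + 3\eta$. In the region under consideration, $\Phi_s$ maps $O$ into the interior of $S_3$. At every other point of the region, there are vectors $\xi$ and $\xi'$ projecting to $\del/\del x_1$ and $\del/\del t$ for which $dy(\xi)$ and $dy(\xi')$ tend to zero uniformly as $M \rightarrow \infty$. Indeed, outside $X^{\mathrm{in}}$ the functions $(\tau,y)$ are local coordinates, and we can make both derivatives vanish. On $X^{\mathrm{in}} \setminus O$ we use lifts that do not depend on $M$. There $y = P_\tau(z) - P_\tau(0)$, so $dy = O(|z| + |dz|)$ tends to zero by Lemma \ref{lemma:Faber}.

For large $M$ we therefore have $dx_1(\xi) = 1$ and $|du_s(\xi)| < 1$. This gives transversality to the three rays. It does so on the faces $t = 0,1$ as well, because $\xi$ is tangent to them. At a point of $\Phi_s^{-1}(0)$ we have $x_1 = 0$, so $b_0(\tau) = c(t)$ and $|c(t)| \leq 2\eta$. By the choice of $\eta$, such a point is not on a face $t = 0,1$, and $c'(t)$ is bounded away from zero. Hence $dx_1(\xi') = 0$ and $du_s(\xi') = c'(t) + o(1) \neq 0$. Thus $\Phi_s$ is a submersion there. This proves the claim.

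{\it Step 2: thinning the third sector.} The maps $(x_1,\sigma u_1)$ are transverse for all $0 < \sigma \leq 1$. Transversality to the origin does not depend on $\sigma$. On $N^\circ$ we have $u_1 = \re b_0(\tau)$, so the preimages of the rays are the preimages of curves in $D$. These curves are transverse to $\del/\del x_1$ and avoid the critical values. Outside $N^\circ$, use the lift of $\del/\del x_1$ that preserves $y$ where $|y| \leq 2\eta$, and the lift that preserves $Z$ elsewhere. In both cases $|du_1| < 1$ on this lift.

By Lemma \ref{lemma:isotopy}, the given decomposition is isotopic to $\cT(K)$ for $K = Y \cap \{u_1 \geq 0\}$.

{\it Step 3: identifying $K$.} The set $K$ is the preimage of the region
\[ K_0 = \{c(t) + \beta(|y|)\re y \geq 0\} \subset [0,1] \times C_0, \qquad y = Z - c(t).\]
The region $K_0$ meets the tube $\nu = \{|y| \leq \eta\}$ in $k+1$ {\it beads}, namely the parts of $\nu$ over $I_1,\dots,I_{k+1}$. The map $(t,Z) \mapsto (t,c(t) + \beta(|y|)y)$ collapses $\nu$ onto the graph of $c$ and is a homeomorphism elsewhere. Under this map, $K_0$ is the preimage of the half-box $\{x_2 \geq 0\}$.

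The half-box collapses in the $y_2$-direction onto a rectangle, in which the graph of $c$ appears as $k+1$ disjoint arcs. It follows that $K_0$ is a regular neighborhood of a comb. The comb consists of the beads, the boundary arc $[0,1] \times \{Z = \frac{7}{10}\}$, and one horizontal segment from each bead to this arc.

Now pull the boundary arc into the interior and retract its lower end. Slide what remains toward $\nu$, so that it becomes one tube parallel to $\nu$ between each pair of consecutive beads. Then expand the top bead until it fills $I_{k+1} \times C_0$. These moves form an isotopy of $[0,1] \times C_0$ that is fixed on $\{|y| \leq \eta/2\}$, so they lift to $Y$. The lower $k$ beads lift to the slabs, the top bead lifts to the part of $Y$ over $I_{k+1}$, and each tube lifts to $n$ tubes. The result is a scaffold with $n$ tubes.
\end{proof}

\subsection{Proof of main theorem}

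\begin{proposition}
\label{prop:count}
For large $M$, the sets $X'_\lambda$ form a relative trisection of $X'$. It is diffeomorphic to the trisection obtained from $\cT_f$ by
\[ nm_1, \qquad nm_2, \qquad nm_3 + k(n-1)\]
interior stabilizations in the sectors $1$, $2$, $3$, respectively.
\end{proposition}

\begin{proof}
Cut $Q$ along the hyperplanes $y_2 = 1$ and $y_2 = 23$, and along further hyperplanes $y_2 = \text{const}$ that separate the disks $\Gamma_j$ from one another. Cut $\Omega$ along the preimages of these hyperplanes. Each fiber of $\Omega$ is a disk cut along disjoint proper arcs, so the pieces of $\Omega$ are arranged in a tree. Adjacent pieces meet along a copy of a convex 3-dimensional slice of $Q$. On both sides, this slice is a standard neighborhood of a point of the binding.

The polynomial $P_\tau$ has exactly one critical point, a simple one, over each $b_j(\tau)$ with $j \geq 1$. So for each such $j$, one piece of $\Omega$ is the double cover of a box branched along $\Gamma_j$. Since $\re b_j = \kappa_{\lambda(j)}x_1 + \re c_*(\tau)$, Lemma \ref{lemma:pleat} applies to this piece. Every other piece maps biholomorphically onto a convex body and carries the genus zero trisection.

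The closure $\Omega^+$ of $\Omega \setminus \Omega^0$ is a ball attached to $\Omega^0$ along a single slice. The map $X' \rightarrow \Omega$ is an unbranched $n$-sheeted covering over $\Omega^+$. Hence $X'$ is obtained from $N$ by attaching $n$ copies of $\Omega^+$, each along one slice.

By Propositions \ref{prop:core} and \ref{prop:scaffold}, the decomposition of $N$ is $\cT_f$ stabilized $k(n-1)$ times in sector 3. Attach the remaining pieces one at a time. By Lemmas \ref{lemma:sum} and \ref{lemma:pleat}, each piece branched along $\Gamma_j$ contributes one sector-$\lambda(j)$ stabilization, and the other pieces contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
The trisection $\cT_f$ depends only on the smooth Lefschetz fibration and the arc $\gamma$. In particular, it is independent of $m_1,m_2,m_3$ and $M$. Regarded as a trisection of $X$, it induces the same open book as $\cT$. By Theorem \ref{thrm:GK} there are integers $m_\lambda$ such that stabilizing $\cT_f$ exactly $m_\lambda$ times in each sector $\lambda$ gives a stabilization of $\cT$.

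Carry out the construction of Section \ref{sub:pleating} with these integers. By Proposition \ref{prop:count}, the resulting trisection of $X'$ is a further stabilization, because $n \geq 1$. By Proposition \ref{prop:polyhedra} it is a Stein trisection of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:existence}]
Apply Theorem \ref{thrm:main} to the fibration given by Theorem \ref{thrm:GP}, with $\cT = \cT_f$.
\end{proof}

\begin{remark}
For the 4-ball we may take $X' = \Omega$, so that $k = 0$ and $n = 1$. The construction then realizes each interior stabilization of the genus zero trisection on an analytic polyhedron in $\CC^2$. This recovers \cite[Theorem 1.8]{LC}.
\end{remark}

\section{Reconstructing homotopy 4-balls}

\subsection{Reducible Stein trisections}

\begin{proof}[Proof of Theorem \ref{thrm:reimbed}]
By Theorem \ref{thrm:GP} and an isotopy, we may assume that $X$ carries a holomorphic Lefschetz fibration $f$. Capping off the two sides of $\del B$ writes $X$ as a connected sum $X^- \# \widehat{B}$, where $\widehat{B}$ is a homotopy 4-sphere and $\del X^- = \del X$.

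By Theorem \ref{thrm:GK}, there is a relative trisection of $X^-$ that induces the open book of $f$. Choose any trisection of $\widehat{B}$ \cite{GK}, and stabilize both so that they have positive genus. Their connected sum $\cT$ induces the open book of $f$ and is reducible with respect to $\del B$. Stabilizations can be performed away from $\del B$, so every stabilization of $\cT$ has the same property.

Theorem \ref{thrm:main} gives a Stein trisection of a domain $X' \subset X$, together with a diffeomorphism $X \rightarrow X'$ that carries a stabilization of $\cT$ to it. Let $B'$ be the image of $B$. This proves (1).

By \cite[Theorem 5.1]{LC}, if a Stein trisection is reducible with respect to the boundary of a homotopy 4-ball, then its sectors contain pseudoconvex domains whose union is diffeomorphic to that ball. Applying this to $B'$ proves (2).
\end{proof}

\subsection{Gluck twists}

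Akbulut and Yasui proved the following \cite[Theorem 1.1]{AY}. Let $S$ be an embedded 2-sphere with trivial normal bundle in a compact, connected 4-manifold $X$. Suppose that the manifold obtained by surgery on $S$ has a spherical homology class of odd self-intersection. Then the Gluck twist along $S$ does not change the diffeomorphism type of $X$.

\begin{proof}[Proof of Proposition \ref{prop:Gluck}]
Let $X$ be the disk bundle of Euler number $-3$. It is obtained from $B^4$ by attaching a Stein 2-handle along a Legendrian unknot with $tb = -2$, so it is a compact Stein surface \cite{Gompf}. Place a given 2-knot $S$ in a ball that misses the zero section. The zero section survives surgery on $S$ and has odd self-intersection. Hence the Gluck twist of $X$ along $S$ is diffeomorphic to $X$. This twist is the connected sum of $X$ with the Gluck twist of $S^4$ along $S$, so it contains the punctured Gluck twist.

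If that homotopy 4-ball is standard, then so is the Gluck twist, by Cerf's theorem that every diffeomorphism of $S^3$ extends over $B^4$ \cite{Cerf}.
\end{proof}

\end{document}
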